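\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\bp}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\K}{{\bf K}}
\newcommand{\W}{{\cal W}}
\newcommand{\rk}{{\rm rk}}
\title{Borel completeness and constants in pseudo-elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a pseudo-elementary class in a finite language whose expansions by one
constant symbol form a Borel complete class. We prove that if every real is constructible,
then the class itself is not Borel complete. Thus it is consistent that a pseudo-elementary
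class gains Borel completeness when one element is named. Under the same hypothesis,
isomorphism of graphs is not Borel reducible to one of its own analytic extensions of countable index.
\end{abstract}

\section{Introduction and Preliminaries}

Following Friedman and Stanley \cite{FS}, a class $\K$ of structures is {\em Borel complete}
if there is a Borel map $h$ from graphs on $\omega$ to members of $\K$ with universe $\omega$
such that $G\cong G'$ if and only if $h(G)\cong h(G')$. Let $\K(c)$ be the class of expansions
of members of $\K$ by one constant. A countable structure has only countably many such
expansions, so one might expect $\K$ to be Borel complete whenever $\K(c)$ is.
Laskowski \cite{Las} drew attention to the possible effect of a constant on Borel complexity,
and Tanovi\'c \cite{Tan} asks whether Borel completeness can be gained or lost by naming one.

Our main result, Theorem~\ref{main}, is that consistently it can be gained. We give a class $\K$,
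consisting of the reducts of the models of one first-order sentence, such that $\K(c)$ is Borel complete,
while $\K$ is not Borel complete if every real is constructible.

The question in \cite{Tan} is asked for complete first-order theories, and {\em we do not settle it in that form},
nor for sentences of $L_{\omega_1,\omega}$. Our class is only pseudo-elementary.
The theorem does show that, unless ZFC is inconsistent, a proof in ZFC that theories cannot gain Borel completeness must use more than
the fact that forgetting a constant is countable-to-one. In particular, it cannot consist of
composing an arbitrary reduction into $\K(c)$ with a suitable recoding of graphs
(Corollary~\ref{index}).

The closest earlier results known to us are those of Adams \cite{Ad}, who found countable Borel equivalence relations
$E\subseteq F$ with $E$ not Borel reducible to $F$, and of Chan \cite{Ch}, who used admissible ordinals
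to rule out certain Borel reductions in $L$. Neither concerns Borel complete relations.
We use several known devices. Ranks of trees are turned into isomorphism types by means of abelian $p$-groups,
as in \cite{FS} and \cite{FFHKMM}. The construction in the Appendix is a form of jump inversion; compare
\cite{AK} and \cite{GHKMMS}. The passage from an analytic class to a pseudo-elementary one
is a standard use of recursive saturation \cite{BS}.

In Section~2 we attach to each graph $G$ an ordinal $\delta(G)$ and a complete invariant $C(G)$, called an array.
The information in $C(G)$ is spread over the ordinals below $\delta(G)$, with wide gaps.
In Section~3 we close $\{C(G)\}$ under {\em splicing}, which keeps the part of an array below an ordinal $\xi$
and replaces the rest by data from $L_\xi$. The result is a countable set of arrays $M(G)$, and the constant will
name $C(G)$ within it. The main point there, Proposition~\ref{compute}, is that $M(G)$ has a presentation recursive in $G$.
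In Section~4 we define $\K$ and show that any Borel map into $\K$ that respects isomorphism and has a constructible code
identifies two non-isomorphic linear orders.

\medskip
\centerline{\bf No hypothesis beyond ZFC is used before Theorem~\ref{main}.}

\subsection{Preliminary facts about countable structures and $L$}

We write $(A,\bar a)\equiv_\alpha(B,\bar b)$ if the tuples have the same atomic type and, for every $\beta<\alpha$,
each $a\in A$ has a $b\in B$ with $(A,\bar aa)\equiv_\beta(B,\bar bb)$, and vice versa.
This relation preserves infinitary formulas of quantifier rank at most $\alpha$.
Two tuples of a countable structure are automorphic if and only if they are $\equiv_\alpha$-equivalent for all countable $\alpha$.

A {\em real} is a subset of $\omega$, and $\omega_1^r$ is the least ordinal with no $r$-recursive copy.
Products of linear orders are written as for ordinals. The order $\omega^W$ consists of the finite non-increasing
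sequences from $W$, ordered lexicographically. The {\em standard part} of $W$ is its largest well-ordered initial segment.

\begin{Fact}\label{facts}
\begin{enumerate}
\item If the linear orders $A$ and $B$ have first elements, then
$\omega^\alpha\cdot A\equiv_\alpha\omega^\alpha\cdot B$. Sums of linear orders preserve $\equiv_\alpha$ \cite{Ka}.
\item An isomorphism invariant $\Delta^1_1(r)$ set of structures is closed under $\equiv_\alpha$ for some
$\alpha<\omega_1^r$ \cite{Va}.
\item There is an $r$-recursive linear order of type $\omega_1^r\cdot(1+\mathbb Q)$ \cite{Ha}.
\item Every constructible real is recursive in a real $r$ with $r\in L_{\omega_1^r}$ \cite{Ke}.
For such an $r$, the admissible set $L_{\omega_1^r}$ contains every real hyperarithmetic in $r$.
\end{enumerate}
\end{Fact}

An {\em arithmetical recursion} is given by an arithmetical formula $\chi(n,v,Y,z)$.
Let $V$ be a well-order with a last element and with field contained in $\omega$, and let $z$ be a real that codes $V$
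and possibly other data. Running the recursion along $V$ produces the sets
$$Y_v=\{n:\chi(n,v,Y_{<v},z)\},\qquad\hbox{where }Y_{<v}=\{\langle u,m\rangle:u<_Vv,\ m\in Y_u\}.$$
Its {\em output} is $Y_{\max V}$. The next fact is the usual construction of $L$ by terms, in which each block of $\omega$
steps computes the satisfaction relation of one level; see \cite[VII.4]{Si}.

\begin{Fact}\label{listL}
There is one arithmetical recursion which, for every well-order $W$ of infinite type $\xi$,
when run along $\omega\cdot W+1$ outputs a list of all the reals in $L_\xi$.
\end{Fact}

\subsection{Values of trees}

A {\em tree} is a non-empty subset of $\omega^{<\omega}$ closed under initial segments; we also allow
other recursively coded alphabets. A node has {\em rank} $\infty$ if it lies on an infinite branch. Otherwise its rank is
the least ordinal greater than the ranks of its immediate successors.
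We read any real $u$ as a sequence of trees. The $n$th tree consists of those $\sigma$ such that
$\langle n,\tau\rangle\in u$ for every non-empty initial segment $\tau$ of $\sigma$.

\begin{Definition}{\em
Let $o(T)$ be the set of ordinals that occur as ranks of nodes of $T$ other than the root. This set is an ordinal.
The {\em value} $|T|$ is the ordinal $o(T)$ if $T$ is well-founded, and the formal symbol $\infty_{o(T)}$ otherwise.}
\end{Definition}

The value of a well-founded tree is the rank of its root. Let $T\vee T'$ be the disjoint union of $T$ and $T'$ with
their roots identified. Let $T\wedge T'$ be the tree of pairs of nodes of equal length. The rank of such a pair is the
minimum of the two ranks. So these operations induce commutative operations on values. On ordinals they are maximum and minimum, and
$$\beta\vee\infty_\gamma=\infty_\beta\vee\infty_\gamma=\infty_\beta\wedge\infty_\gamma=\infty_{\max(\beta,\gamma)},
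\qquad \beta\wedge\infty_\gamma=\beta.$$

\begin{Lemma}\label{groups}
There are arithmetical maps $T\mapsto A(T)$ from trees to countable abelian $2$-groups, and $A\mapsto T(A)$ in the other direction,
such that $A(T)\cong A(T')$ if and only if $|T|=|T'|$, and $|T(A)|=|T|$ whenever $A\cong A(T)$.
\end{Lemma}

\bp Let $A(T)$ be generated by the nodes of $T\wedge\omega^{<\omega}$, with the root equal to $0$ and twice any other node
equal to its predecessor. This is a simply presented group, in which the height of a non-zero generator is its rank
\cite[\S83]{Fu}. Every node other than the root has infinitely many siblings of the same rank. So the Ulm invariants
of $A(T)$ are $\aleph_0$ below $o(T)$ and $0$ from $o(T)$ on. Its divisible part is $0$ if $T$ is well-founded and has
infinite rank otherwise. Now apply Ulm's theorem.

Let $T(A)$ consist of the empty sequence and all $(g_1,\dots,g_n)$ with
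$g_1\ne0$, $2g_1=0$ and $2g_{i+1}=g_i$. The rank of such a node is the height of $g_n$, which gives the last assertion.
\ep

\section{Coding graphs into arrays}

\subsection{Cells, rows, arrays, and families}

\begin{Definition}{\em
A {\em cell} is a function from $X^2$ to the set of values, where $X$ is a countably infinite set of {\em vertices}.
We identify cells that differ by a bijection of their vertex sets, and call the values taken by a cell its {\em labels}.
A {\em row} is a non-empty countable set of cells, an {\em array} is a non-empty countable set of rows,
and a {\em family} is a non-empty countable set of arrays.}
\end{Definition}

If $x$ is any of these objects and $v$ is a value, then $x\wedge v$ and $x\vee v$ are obtained by applying
the operation to every label. A {\em presentation} of a family is a sequence of trees $T_{ijkmn}$, where $i,j,k$ enumerate
the arrays, their rows, and their cells, with repetitions allowed, and $|T_{ijkmn}|$ is the label of $(m,n)$.
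Presentations of arrays, rows and cells are defined in the same way.

A presentation of a family $M$ gives a structure $N(M)$ as follows. It has infinitely many {\em array points} for each $i$.
Attached to each of these are infinitely many row points for each $j$, and attached to each row point are infinitely many cell points for
each $k$. Each cell point has its own copy of $\omega$ as a set of vertices, and each ordered pair $(m,n)$ of these vertices has
its own copy of $A(T_{ijkmn})$. The sorts, the attachments and the group operations are expressed in a fixed finite relational language $\tau$.
The following is immediate from Lemma~\ref{groups} and the infinite repetitions.

\begin{Lemma}\label{structures}
\begin{enumerate}
\item $N(M)\cong N(M')$ if and only if $M=M'$. When this holds, an array point of $N(M)$ can be sent to a given array point of $N(M')$
by an isomorphism if and only if they stand for the same array.
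\item A copy of $N(M)$ on $\omega$ is uniformly arithmetical in a presentation of $M$, and a presentation of $M$ is
uniformly arithmetical in any copy of $N(M)$ on $\omega$.
\end{enumerate}
\end{Lemma}

\subsection{The ordinal $\delta(G)$}

Recall that $\delta$ is an {\em $\varepsilon$-number} if $\omega^\delta=\delta$.

\begin{Definition}{\em
For a countable graph $G$, let $\delta(G)$ be the least $\varepsilon$-number $\delta$ such that any two tuples of $G$ that are
$\equiv_\alpha$-equivalent for all $\alpha<\delta$ are automorphic.
A linear order is {\em $\delta$-short} if every element of its standard part has a set of predecessors of type less than $\delta$,
and the order is not itself of type $\delta$.}
\end{Definition}

Thus a $\delta$-short order is either a well-order of type less than $\delta$, or is ill-founded with a standard part of type at most $\delta$.
When $\delta$ is an $\varepsilon$-number, these orders are closed under sums, products and $W\mapsto\omega^W$.

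\begin{Lemma}\label{clocks}
From a graph $G$ on $\omega$ one can uniformly compute a list $\W$ of $\delta(G)$-short linear orders that includes an
ill-founded order and a well-order of every type less than $\delta(G)$.
\end{Lemma}

\bp Write $\delta=\delta(G)$. Form a tree $T_G$ whose nodes of length $1$ are the pairs $(\bar a,\bar b)$ of tuples of the same atomic type.
The immediate successors of a node of length $n+1$ are its extensions $(\bar aa,\bar bb)$ in which the two tuples again have the same atomic type,
where we require $a=i$ if $n=2i$ and $b=i$ if $n=2i+1$. A node $p=(\bar a,\bar b)$ has rank $\infty$ exactly when its tuples are automorphic.

By induction, $\bar a\equiv_\alpha\bar b$ implies $\rk(p)\ge\alpha$. Also $\bar a\not\equiv_\alpha\bar b$ implies $\rk(p)<\omega\cdot\alpha$.
Indeed, in this case there are $\beta<\alpha$ and an element $i$ that has no $\equiv_\beta$-response. For some finite $k$, every node
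$k$ steps beyond $p$ includes $i$ on the relevant side, so its tuples are not $\equiv_\beta$-equivalent. By induction these nodes have rank less than
$\omega\cdot\beta$, and $\rk(p)\le\omega\cdot\beta+k$.
It follows that $\delta$ is the least $\varepsilon$-number greater than every ordinal rank in $T_G$.

For each node $p$ other than the root, take the Kleene--Brouwer order on the extensions of $p$. If $\rk(p)=\rho<\infty$, its type is
a successor ordinal between $\rho+1$ and $\omega^\rho+1$. In any case, the elements up to a given point of its standard part
form a finite sum of such well-orders. So these orders are all $\delta$-short. Add a one-point order and the reverse of $\omega$,
close under $W\mapsto\omega^W$, and then add the initial segments determined by single elements. The resulting list is as required.
\ep

Fix $G$, $\delta=\delta(G)$ and $\W$. Let $D(W)$ be the tree of finite decreasing sequences from $W$, and let $S$
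be the union of the trees $D(W)$, $W\in\W$, with their roots identified. Then $|S|=\infty_\delta$.
For any $\delta$-short order $W$, put $[W]=D(W)\wedge S$. Then
\begin{equation}\label{clock}
|[W]|=\begin{cases}\hbox{the order type of }W&\hbox{if $W$ is a well-order,}\\
\infty_\delta&\hbox{otherwise.}\end{cases}
\end{equation}
Let $P_\delta$ be the row of all constant cells whose label is an ordinal less than $\delta$ or is $\infty_\delta$.
The trees $[W]$, $W\in\W$, give a presentation of $P_\delta$.

\subsection{The array of a graph}

Put $\ell(\beta)=\omega^{\omega^\beta}$, so that $\ell(\beta+1)=\ell(\beta)^\omega$.
Fix a recursive numbering of the atomic types of finite tuples in graphs.

\begin{Definition}{\em
For a tuple $\bar a$ from $G$ and $\beta<\delta(G)$, the cell $c_\beta(G,\bar a)$ has as vertices the sequences
$$s=\langle n_0,(\beta_1,b_1,n_1),\dots,(\beta_k,b_k,n_k)\rangle$$
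with $k\ge0$, $n_i\in\omega$, $b_i\in G$ and $\beta>\beta_1>\dots>\beta_k$.
The label of $(s,s)$ is $\ell(\beta)+2+q$, where $q$ is the number of the atomic type of $\bar ab_1\dots b_k$.
The label of $(s,s')$ is $\ell(\beta)+1$ if $s'$ extends $s$ by one term. All other labels are $\ell(\beta)$. Let
$$C(G)=\Big\{P_{\delta(G)}\cup\{c_\beta(G,\bar a):\beta<\delta(G)\}\ :\ \bar a\in G^{<\omega}\Big\}.$$}
\end{Definition}

So $c_\beta(G,\bar a)$ is a colored well-founded forest, in which the roots have rank $\beta$ and the vertex $s$ above has rank $\beta_k$ when $k>0$.
Its least label determines $\beta$. By induction on $\beta$, we have $c_\beta(G,\bar a)=c_\beta(G',\bar b)$ if and only if
$(G,\bar a)\equiv_\beta(G',\bar b)$.

\begin{Lemma}\label{C}
$C(G)=C(G')$ if and only if $G\cong G'$. A presentation of $C(G)$ can be computed uniformly from $G$.
\end{Lemma}

\bp Clearly $C(G)$ is an isomorphism invariant. Suppose $C(G)=C(G')$. The constant cells show that $\delta(G)=\delta(G')$;
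call this ordinal $\delta$. Write $\bar a\approx\bar b$ if the tuples are $\equiv_\beta$-equivalent for all $\beta<\delta$.Each tuple of either graph is $\approx$ to a tuple of the other. Suppose $\bar a\approx\bar b$ with $\bar a$ from $G$ and
$\bar b$ from $G'$, and let $a\in G$. Choose $\bar b'b'$ from $G'$ with $\bar aa\approx\bar b'b'$. Then $\bar b'\approx\bar b$,
so an automorphism $\pi$ of $G'$ sends $\bar b'$ to $\bar b$, and $\bar aa\approx\bar b\pi(b')$.
By symmetry $\approx$ is a back-and-forth system, so $G\cong G'$.

For the presentation, repeat the definition of $c_\beta(G,\bar a)$ with an order $W\in\W$ in place of $\beta$, using the tree
$[\omega^{\omega^W}+n]$ for the label $\ell(\beta)+n$. By (\ref{clock}), this presents $c_\beta(G,\bar a)$ if $W$ has type $\beta$,
and a member of $P_{\delta(G)}$ if $W$ is ill-founded.
\ep

\section{Splicing arrays}

\begin{Definition}{\em
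Let $\xi$ be a countably infinite ordinal. For a cell $c$, regard $c\wedge\xi$ as a structure with one binary relation for
each ordinal at most $\xi$. Write $c\sim_\xi c'$ if $c\wedge\xi\equiv_{\xi^2}c'\wedge\xi$.
Extend $\sim_\xi$ successively to rows, arrays and families: two sets are related if every member of each is related to some member of the other.}
\end{Definition}

Given presentations and a well-order $W$ of type $\xi$, the relation $\sim_\xi$ is computed by an arithmetical recursion.
First, a recursion along $W+1$ finds which nodes of the given trees have rank at least $\alpha$, for each $\alpha\le\xi$, and so finds the truncated labels.
Next, a recursion along $W^2+1$ finds the relations $\equiv_\alpha$ for $\alpha\le\xi^2$. One more step gives $\sim_\xi$.

\begin{Definition}\label{splice}{\em
Let $\delta$ be a countable $\varepsilon$-number, let $\omega\le\xi<\delta$, and let $B,D$ be arrays.
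The {\em splice} $B*_\xi^\delta D$ is the array consisting of
\begin{enumerate}
\item the rows $(y\wedge\xi)\cup(z\vee\xi^6)\cup P_\delta$, for $y\in B$ and $z\in D$ with $y\sim_\xi z$; and
\item the rows $(y\wedge\xi)\cup P_\delta$, for those $y\in B$ that are $\sim_\xi$-related to no $z\in D$.
\end{enumerate}
Also put $B^\delta=\{(y\wedge\infty_\delta)\cup P_\delta:y\in B\}$.

A set of arrays is {\em $\delta$-closed} if, with each $B$, it contains $B^\delta$ and every $B*_\xi^\delta D$ for which
$\omega\le\xi<\delta$ and $D$ has a presentation in $L_\xi$.
Let $M(G)$ be the smallest $\delta(G)$-closed set containing $C(G)$.}
\end{Definition}

The set $M(G)$ is a family, and it depends only on the isomorphism type of $G$.
Every row of every array in $M(G)$ contains $P_{\delta(G)}$.

\begin{Proposition}\label{compute}
A presentation of $M(G)$ whose first array is $C(G)$ can be computed uniformly from $G$.
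\end{Proposition}

\bp Let $\delta=\delta(G)$. We describe a recursive operation on a presentation of an array $B$, a number $e$,
and an order $W=\omega+W'$ with $W'\in\W$. Let $y_j$ be the $j$th row of $B$, and put
$$V=(\omega\cdot W+1)+(W+1)+(W^2+1)+2.$$
This order is $\delta$-short, and it is well-founded exactly when $W$ is.

Suppose first that $W$ is a well-order of type $\xi$. A fixed arithmetical recursion along $V$ does the following.
Using Fact~\ref{listL}, it finds the $e$th real in the list of reals of $L_\xi$, and reads it as a presentation of an array $D$ with rows $z_k$.
It determines which pairs satisfy $y_j\sim_\xi z_k$. It then outputs presentations of rows $z_{jk}$, chosen as follows.
If $y_j\sim_\xi z_k$, then $z_{jk}=z_k$. Otherwise $z_{jk}$ is the first row of $D$ related to $y_j$, if there is one,
and is the row whose only cell is constantly $0$ if there is none.

Now, whether or not $W$ is well-founded, apply Proposition~\ref{hide} of the Appendix to this recursion.
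It gives recursive presentations of rows $z^*_{jk}$. Our operation returns the array whose rows are
$$\big(y_j\wedge|[W]|\big)\ \cup\ \big(z^*_{jk}\vee|[W^6]|\big)\ \cup\ P_\delta\qquad(j,k\in\omega),$$
presented by applying $\wedge$ and $\vee$ to the trees.

If $W$ has type $\xi$, then $V$ has a type $\nu\le\xi^3$, so $\omega^2\cdot\nu\cdot\omega\le\xi^6$.
Hence $z^*_{jk}\vee\xi^6=z_{jk}\vee\xi^6$ by Proposition~\ref{hide}(1), and the array returned is $B*^\delta_\xi D$.
If $W$ is ill-founded, then by (\ref{clock}) and Proposition~\ref{hide}(2) every label in the middle term is $\infty_\delta$,
and the array returned is $B^\delta$.

As $W'$ and $e$ vary, we obtain exactly the arrays that Definition~\ref{splice} derives from $B$.
So it suffices to list the results of all finite sequences of these operations, starting from the presentation of $C(G)$
given by Lemma~\ref{C}.
\ep

Call an ordinal of the form $\ell(\beta)\cdot2$ a {\em gap ordinal}. The next Lemma says that nothing is lost by splicing $C(G)$ at such an ordinal.

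\begin{Lemma}\label{gap}
Let $\xi$ be a countable gap ordinal and let $B$ be an array with $B\sim_\xi C(G)$. Then:
\begin{enumerate}
\item $B\wedge\xi=C(G)\wedge\xi$; and
\item if $\xi<\delta=\delta(G)$, then $B*_\xi^\delta C(G)=C(G)$.
\end{enumerate}
\end{Lemma}

\bp Say $\xi=\ell(\beta_0)\cdot2$. The labels of $c_\beta(G,\bar a)$ are all less than $\xi$ if $\beta\le\beta_0$.
If $\beta>\beta_0$, they are all at least $\ell(\beta_0)^\omega$, which exceeds $\xi^6$.
So each cell occurring in $C(G)\wedge\xi$ is either constant or is some $c_\beta(G,\bar a)$ with $\beta\le\beta_0$.

Each of these cells has a Scott sentence of quantifier rank at most $\xi^2$. This is clear for a constant cell.
For $c_\beta(G,\bar a)$, describe a vertex by recursion on its rank $\gamma$: give its color, say that it has infinitely many immediate successors of each
of certain kinds, and say that it has no others. This takes quantifier rank at most $\omega\cdot(\gamma+1)$.
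Saying that the labels define a forest with infinitely many roots, each of the right kind, then takes quantifier rank at most
$\omega\cdot(\beta+3)\le\xi^2$.

It follows that $y\wedge\xi=z\wedge\xi$ whenever $z\in C(G)$ and $y\sim_\xi z$, which gives (1).
For (2), every row of $B$ is related to a row of $C(G)$ and conversely. So the rows of the splice are exactly
$$(z\wedge\xi)\cup(z\vee\xi^6)\cup P_\delta\qquad(z\in C(G)).$$
A cell of $z$ of level $\beta\le\beta_0$ is unchanged in the first term and becomes constant in the second.
A cell of level $\beta>\beta_0$ becomes constant in the first term and is unchanged in the second.
All the constant cells that arise belong to $P_\delta$, and $P_\delta\subseteq z$. So the displayed row is $z$.
\ep

\section{Gaining Borel completeness by naming a constant}

Let $\K_0$ be the class of countable structures isomorphic to $N(M(G))$ for some graph $G$ on $\omega$.
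By Proposition~\ref{compute} and Lemma~\ref{structures}(2), its members with universe $\omega$ form a $\Sigma^1_1$ set.

\begin{Lemma}\label{PC}
There is a first-order sentence in a finite language containing $\tau$ such that the class $\K$ of $\tau$-reducts of its models
contains $\K_0$, and every countable member of $\K\setminus\K_0$ is recursively saturated.
\end{Lemma}

\bp Choose an arithmetical formula $\psi(N,Z)$ such that a structure $N$ on $\omega$ lies in $\K_0$ if and only if $\psi(N,Z)$ holds for some real $Z$.
Add to $\tau$ the symbols of arithmetic and predicates $Z$ and Sat. Consider the recursive theory consisting of Peano arithmetic with induction for the whole language,
the sentence $\psi$, and Tarski's conditions saying that Sat is a satisfaction relation for coded $\tau$-formulas.

The $\tau$-reducts of the models with standard arithmetic are the members of $\K_0$.
In a nonstandard model, let $p$ be a recursive, finitely satisfiable $\tau$-type over a finite tuple.
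The statement, made with Sat, that some element satisfies the first $n$ formulas of $p$ holds for every standard $n$.
By overspill it holds for some nonstandard $n$, so $p$ is realized.

Finally, a recursive theory in a finite language with only infinite models has as its models precisely the reducts of the models of
a single sentence \cite{CV}.
\ep

\begin{Theorem}\label{main}
Let $\K$ be the pseudo-elementary class of Lemma~\ref{PC}.
\begin{enumerate}
\item $\K(c)$ is Borel complete.
\item If every real is constructible, then $\K$ is not Borel complete.
\end{enumerate}
\end{Theorem}

\bp For (1), send $G$ to $N(M(G))$ with $c$ naming an array point for $C(G)$.
This map is Borel by Proposition~\ref{compute}, and it is a reduction by Lemmas~\ref{structures} and~\ref{C}.

For (2), suppose $\K$ is Borel complete. Isomorphism of linear orders is Borel reducible to isomorphism of graphs \cite{FS}, so there is a Borel map $h$
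from linear orders on $\omega$ to $\K$ with $x\cong y$ if and only if $h(x)\cong h(y)$.
By Fact~\ref{facts}(4), choose a real $r\in L_{\omega_1^r}$ that computes a Borel code for $h$, and put $\lambda=\omega_1^r$.
The gap ordinals are cofinal in $\lambda$.

There is $\gamma<\lambda$ such that $h(x)$ is recursive in $r^{(\gamma)}$ for every $r$-recursive $x$.
As $r^{(\gamma+\omega)}\in L_\lambda$, we can fix a gap ordinal $\xi<\lambda$ such that
\begin{equation}\label{level}
\hbox{if $x$ is $r$-recursive, then every real arithmetical in $h(x)$ lies in $L_\xi$.}
\end{equation}

Let $H$ be an $r$-recursive order of type $\lambda\cdot(1+\mathbb Q)$. A {\em test order} is an $r$-recursive order on $\omega$ isomorphic to
$H$ or to $H+\omega^\kappa$ for some $\kappa<\lambda$. Note that $H+\omega^\kappa\not\cong H$, since $H$ has no non-empty well-ordered final segment.

\medskip\noindent{\bf Claim 1.} Let $X$ be an invariant $\Delta^1_1(r)$ set of linear orders. If $X$ contains a test order, then it contains
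uncountably many isomorphism types. If $H\in X$, then $X$ contains a test order not isomorphic to $H$.

\medskip
\bp By Fact~\ref{facts}(2), $X$ is closed under $\equiv_\alpha$ for some $\alpha$ with $0<\alpha<\lambda$.
Since $H\cong\omega^\alpha\cdot H$, Fact~\ref{facts}(1) gives $H\equiv_\alpha\omega^\beta$ for every countable $\beta\ge\alpha$.
Hence also $H+\omega^\kappa\equiv_\alpha\omega^\beta+\omega^\kappa$, and the first assertion follows.
For the second, $H+\omega^\alpha\equiv_\alpha H+H\cong H$.
\ep

Let $R$ be the set of recursively saturated $\tau$-structures on $\omega$. This set is $\Delta^1_1$.
Its members are $\omega$-homogeneous \cite{BS}, so two of them are isomorphic exactly when they realize the same types, which is a $\Delta^1_1$ condition.
If $h(x)\in R$ for a test order $x$, then the isomorphism class of $x$ would be $\Delta^1_1(r)$, contrary to Claim~1.
So $h(x)\notin R$ for every test order $x$.

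Whenever $h(y)\notin R$, we have $h(y)\in\K_0$; choose a graph $G_y$ with $h(y)\cong N(M(G_y))$.
For a test order $x$ and an infinite $\theta<\lambda$, let
$$X_\theta(x)=\{y: h(y)\notin R\ \hbox{ and }\ M(G_y)\sim_\theta M(G_x)\}.$$
This set is invariant and contains $x$. It is $\Delta^1_1(r)$, because presentations of the two families are arithmetical in $h(y)$ and $h(x)$,
and $\sim_\theta$ is computed from them by an arithmetical recursion along an $r$-recursive well-order.

\medskip\noindent{\bf Claim 2.} $\delta(G_x)=\lambda$ for every test order $x$.

\medskip
\bp Put $\delta=\delta(G_x)$. Every ordinal less than $\delta$ is the value of a tree arithmetical in $h(x)$, hence hyperarithmetic in $r$. So $\delta\le\lambda$.

Suppose $\delta<\lambda$. Choose a gap ordinal $\theta$ with $\delta<\theta<\lambda$, and let $y\in X_\theta(x)$.
By Lemma~\ref{gap}(1), some $B\in M(G_y)$ satisfies $B\wedge\theta=C(G_x)\wedge\theta$.
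No row of $C(G_x)\wedge\theta$ contains the constant cell with label $\delta$, whereas every row of $B$ contains $P_{\delta(G_y)}$.
Thus $\delta(G_y)\le\delta<\theta$.

It follows that $C(G_y)$ can be recovered from $C(G_y)\wedge\theta$: the labels less than $\theta$ make up the ordinal $\delta(G_y)$,
and the label $\theta$ stands for $\infty_{\delta(G_y)}$.
But by Lemma~\ref{gap}(1) again, $C(G_y)\wedge\theta$ belongs to the countable set $M(G_x)\wedge\theta$.
So there are only countably many possibilities for the isomorphism type of $G_y$, hence of $h(y)$, hence of $y$.
This contradicts Claim~1.
\ep

By Claim~1, choose a test order $x\in X_\xi(H)$ that is not isomorphic to $H$. By Claim~2, both $M(G_H)$ and $M(G_x)$ are $\lambda$-closed.
Since $M(G_x)\sim_\xi M(G_H)$, there is $B\in M(G_x)$ with $B\sim_\xi C(G_H)$.
By Lemma~\ref{structures}(2) and (\ref{level}), the array $C(G_H)$ has a presentation in $L_\xi$. So Lemma~\ref{gap}(2) gives
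$$C(G_H)=B*^\lambda_\xi C(G_H)\in M(G_x),$$
and therefore $M(G_H)\subseteq M(G_x)$. The order $x$ is also $r$-recursive, so the same argument gives the reverse inclusion.
Thus $h(H)\cong h(x)$ although $H\not\cong x$, a contradiction.
\ep

\begin{Corollary}\label{index}
Assume that every real is constructible.
\begin{enumerate}
\item There is an analytic equivalence relation $E$ on the graphs on $\omega$, each class of which is a countable union of
isomorphism classes, such that $E$ is Borel reducible to graph isomorphism but graph isomorphism is not Borel reducible to $E$.
\item There is a Borel reduction $G\mapsto(N_G,c_G)$ of graph isomorphism to isomorphism of structures with one constant such that
$G\mapsto N_{f(G)}$ is not a reduction for any Borel map $f$ from graphs to graphs.
\end{enumerate}
\end{Corollary}

\bp Let $G\mapsto(N_G,c_G)$ be the reduction in Theorem~\ref{main}(1), and put $G\mathrel{E}G'$ if $N_G\cong N_{G'}$.
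Then $E$ is Borel reducible to an isomorphism relation, hence to graph isomorphism \cite{FS}.
If $G\mathrel{E}G'$, then $C(G')$ belongs to the countable set $M(G)$, so by Lemma~\ref{C} each $E$-class contains only countably many isomorphism types.
A Borel map $f$ reduces graph isomorphism to $E$ exactly when $G\mapsto N_{f(G)}$ is a reduction, and Theorem~\ref{main}(2) rules this out.
\ep

\appendix
\section{Appendix: Trees computed by transfinite recursion}

We show that a tree produced by a long recursion can be replaced, at the cost of its small ranks, by a tree recursive in the data.
The replacement must remain under control when the order along which the recursion runs is ill-founded.

\begin{Proposition}\label{hide}
Fix an arithmetical recursion. From a linear order $V$ with a last element and a parameter $z$ coding $V$, one can uniformly compute trees $U_n^*$
such that:
\begin{enumerate}
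\item if $V$ is a well-order of type $\nu$ and $U_n$ is the $n$th tree of the output, then $|U_n^*|\vee\mu=|U_n|\vee\mu$ for every
ordinal $\mu\ge\omega^2\cdot\nu\cdot\omega$; and
\item if $\delta$ is an $\varepsilon$-number and $V$ is ill-founded and $\delta$-short, then $|U_n^*|\vee\infty_\delta=\infty_\delta$.
\end{enumerate}
\end{Proposition}

\bp Put the defining formula $\chi$ and its negation in the form $\exists x_1\forall y_1\dots\exists x_k\forall y_k\,\chi_0$ with $\chi_0$ quantifier-free.
For $v\in V$ and $i\le k$, a {\em statement of stage $v$ and depth $i$} is a numerical instance, with set parameter $Y_{<v}$, of one of the subformulas
that has $i$ pairs of quantifiers. In particular, `$m\in Y_v$' and `$m\notin Y_v$' are statements of stage $v$ and depth $k$.

We regard each statement as a disjunction of {\em lists}, where a list is a finite or infinite sequence of statements, read as a conjunction.
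At positive depth there is one list for each value of the first variable, and its entries have the same stage and smaller depth.
At depth $0$, evaluate the atoms that concern only arithmetic and $z$, and pass to disjunctive normal form; the entries are then statements of earlier stages.
All of this is recursive in $z$, whether or not $V$ is well-founded. Statements whose stage is in the standard part of $V$ have a truth value.

Fix $n$. A {\em task} is a statement, a tail of one of these lists, an element of $V$, or a sequence $\sigma\in\omega^{<\omega}$.
Each task has a finite code. Tasks may be {\em replaced} as follows.
\begin{itemize}
\item A statement is replaced by one of its lists, or by its stage.
\item The empty list is replaced by itself. Any other list is replaced by two tasks, its first entry and the rest of the list.
\item An element of $V$ is replaced by a smaller element.
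\item A sequence $\sigma$ is replaced, for some $j$, by two tasks: the sequence $\sigma^\frown j$ and the statement `$\langle n,\sigma^\frown j\rangle\in Y_{\max V}$'.
\end{itemize}
A {\em position} is a finite sequence of tasks, and a {\em move} replaces all of them at once.
Let $\rk(t)$ be the rank of the root in the tree of finite plays starting from the single task $t$.
The rank of a play is the minimum of the ranks of the tasks in its last position.
Let $U_n^*$ be the tree of finite plays starting from the empty sequence of $\omega^{<\omega}$.

A list has rank $\infty$ if all its entries do. If one of its entries has ordinal rank $\rho$, the list has rank less than $\rho+\omega$.
A statement whose stage is outside the standard part has rank $\infty$, as it can be replaced by its stage.

Now consider a statement of depth $i$ whose stage is the $\gamma$th element of the standard part, and put $\iota=\omega\cdot\gamma+i$.
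We claim that it has rank $\infty$ if it is true, and rank less than $\omega\cdot(\iota+1)$ if it is false. We argue by induction on $\iota$.
A true statement has a list of true entries. For a false one, every list has a false entry and so has rank less than $\omega\cdot\iota$,
while the stage has rank $\gamma\le\omega\cdot\iota$. So the statement has rank at most $\omega\cdot\iota+1$, as claimed.
Consequently, every task other than a sequence $\sigma$ has either rank $\infty$, or rank less than $\omega^2\cdot(\gamma+1)$ for some $\gamma$ less than the type of the standard part.

Under the hypotheses of (2), $\max V$ is outside the standard part, so every task $\sigma$ has rank $\infty$.
All ordinal ranks of tasks are then less than $\delta$. Hence $o(U_n^*)\le\delta$, which proves (2).

For (1), put $b=\omega^2\cdot\nu$. Every task other than a sequence has rank $\infty$ or less than $b$.
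If $\sigma\in U_n$ has rank $\infty$ in $U_n$, then the task $\sigma$ has rank $\infty$.
If $\sigma$ has ordinal rank $\rho$ in $U_n$, then by induction on $\rho$,
$$\rho\le\rk(\sigma)\le b+\rho,$$
since a move to some $\sigma^\frown j\notin U_n$ introduces a false statement.
In particular, $U_n^*$ is well-founded if and only if $U_n$ is.

Each position in $U_n^*$ contains exactly one sequence $\sigma$. If $\sigma\notin U_n$, then a false statement was introduced along the way,
and the play has rank less than $b$. If $\sigma\in U_n$, then the play has rank $\rk(\sigma)$ or rank less than $b$.
Conversely, each $\sigma\in U_n$ is reached by a play, of the same length as $\sigma$, in which all the other tasks have rank $\infty$.
Finally, $b+\rho=\rho$ if $\rho\ge b\cdot\omega$, and $b+\rho<b\cdot\omega$ otherwise.
So $o(U_n^*)$ and $o(U_n)$ have the same elements from $b\cdot\omega$ on, and (1) follows.
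\ep

\end{document}
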